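\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}

\begin{document}
\title{From the smallest cusped manifolds to the Weeks manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Weeks manifold, of volume $0.9427\ldots$, is the smallest closed
orientable hyperbolic 3-manifold. The proof was completed by Milley
\cite{mil}, building on his work with Gabai and Meyerhoff \cite{gmm}.
It has two halves. The first classifies the small cusped manifolds:

\begin{theorem}(Gabai, Meyerhoff, and Milley)
The orientable one-cusped hyperbolic 3-manifolds of volume at most
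$2.848$ are the census manifolds m003 and m004 (volume $2.029\ldots$),
m006 and m007 ($2.568\ldots$), m009 and m010 ($2.666\ldots$), m011
($2.781\ldots$), and m015, m016 and m017 ($2.828\ldots$).
\label{thm:cusped}
\end{theorem}

The second half deduces the closed case from this list:

\begin{theorem}
The only closed orientable hyperbolic 3-manifold of volume at most
$0.943$ is the Weeks manifold.
\label{thm:closed}
\end{theorem}

This paper gives a simpler proof of the second half. \emph{It falls
short of simplifying all of \cite{mil}: Theorem \ref{thm:cusped},
which is the other main result of that paper, is quoted and not
reproved.} Its proofs in \cite{gmm,mil} and \cite{ghmty} rely on
computers, as does the tube theorem of \cite{gmt}, which we also use.

Milley derives Theorem \ref{thm:closed} by examining 224 Dehn fillings
of the ten manifolds. The hyperbolic ones are certified numerically
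and their volumes are bounded with verified arithmetic. The others are
shown to be non-hyperbolic from their fundamental groups. The later
proof in \cite{ghmty} is also computer-assisted. Here the deduction is
made by hand. The volume estimates come from nine assignments of
dihedral angles and one path of such assignments, and they need only
fifteen values of the Lobachevsky function. No filling has to be
certified hyperbolic.

In section 2 we sharpen the drilling estimate of \cite{ast}, following
an idea of Viaggi \cite{via}, and so cut the ten manifolds down to
six. In section 3 we show that one assignment of angles bounds the
volume of every filling outside a strip of slopes. In section 4 we
count the slopes left over and find that known fillings account for
all of them.

Section 3 rests on the variational method of Casson and Rivin, adapted
to Dehn filling by Chan and Hodgson (see \cite{fg}). It gives lower
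bounds on volume when the maximizing angles are positive, as in
\cite{gue}. That the bound holds in general is a conjecture of Casson
(see \cite{fg,ge}). Our new step is a mountain pass argument which
allows one flat tetrahedron. The closest earlier work we know is Luo's
\cite{luo}, which also continues the volume function to negative
angles. With $n$ tetrahedra our argument needs volume greater than
$(n-2)v_3$, where $v_3=1.0149\ldots$ is the volume of the regular
ideal tetrahedron. This is why it does not reach Theorem
\ref{thm:cusped}, where $n$ can be $5$ or $6$.

\section{Drilling bounds}

We use the following known results.

\begin{theorem}
Let $N$ be a closed orientable hyperbolic 3-manifold.
\begin{enumerate}
\item If $\Vol(N)\le1$, then the maximal tube $U$ about some shortest
geodesic has radius greater than $(\log3)/2$, and
$\Vol(U)<0.91\Vol(N)$.
\item If $g$ is any Riemannian metric on $N$, with scalar curvature
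$S$, then $\Vol(N)\le\int_N|S/6|^{3/2}\,d\mathrm{vol}_g$.
\end{enumerate}
\label{thm:known}
\end{theorem}

Part (1) combines \cite{gmt} with \cite[Corollary 4.4]{prz}; see
Proposition 7.1 and the proof of Lemma 3.1 in \cite{acs}. Part (2)
follows from Perelman's work \cite[Proposition 93.10]{kl} and
H\"older's inequality; see \cite[\S2.1]{via}.

The metric in the next lemma is that of \cite{ast}. Viaggi \cite{via}
had the idea of applying part (2) to drilling, and obtained an
additive bound with an unspecified constant.

\begin{lemma}
Let $U\subset N$ be a tube of radius $R$ about a simple closed
geodesic, and let $M$ be the complement of the geodesic with its
complete hyperbolic metric. Then
\[
\Vol(M)\le\Vol(N)+(\coth R\,\coth^2 2R-1)\Vol(U).
\]
\label{lem:drill}
\end{lemma}

\noindent\emph{Proof:} By continuity we may assume that the closure of
$U$ is embedded. A metric $dr^2+f(r)^2d\theta^2+g(r)^2dz^2$ has
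\[
S=-2\big((u+v)'+u^2+uv+v^2\big),\qquad u=f'/f,\quad v=g'/g.
\]
On $U$ we have $u=\coth r$ and $v=\tanh r$, so $u+v=2\coth2r$. Put
$k=\coth2R$. Choose a cutoff $\chi$ which is $0$ for $r\le R-\epsilon$
and $1$ near $R$, with $|\chi'|\le2/\epsilon$. Keep $f(R)$ and $g(R)$,
and redefine $f$ and $g$ on $(-\infty,R]$ by
\[
u=k+\chi(\coth r-k),\qquad v=k+\chi(\tanh r-k).
\]
This gives a metric on $M$. On $[R-\epsilon,R]$ we have
$\coth2r-k=O(\epsilon)$, so $S$ is bounded there independently of
$\epsilon$. The region $r\le R-\epsilon$ is a cusp of curvature
$-k^2$. As $\epsilon\to0$ its volume tends to
$\mathrm{Area}(\partial U)/2k=\Vol(U)\coth R/k$. Hence
\[
\int_M|S/6|^{3/2}\longrightarrow\Vol(N)-\Vol(U)+k^2\coth R\,\Vol(U).
\]

Now fix $\epsilon$ and fill the cusp along a slope of length $\ell$.
After shifting $r$, write the cusp metric as
$dr^2+e^{2kr}(\ell^2dx^2+dy^2)$ for $r\le0$, with $x\in\BR/\BZ$
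running along the slope. Define $r_0$ by $\pi e^{kr_0}=k\ell$, and
multiply the two warping functions by $1-e^{-2k(r+r_0)}$ and
$1+e^{-2k(r+r_0)}$ respectively. The result, on $r\ge-r_0$, is a
smooth tube of curvature $-k^2$ with less volume than the cusp. As
$\ell\to\infty$ both factors tend smoothly to $1$ on $[-1,0]$, so we
can interpolate there at a cost tending to zero. By Thurston's Dehn
surgery theorem the fillings are eventually hyperbolic, with volumes
tending to $\Vol(M)$. Apply Theorem \ref{thm:known}(2) to them, and
let $\epsilon\to0$.\qed

\begin{corollary}
If $\Vol(N)\le0.943$, then $N$ is a Dehn filling of m003, m004, m006,
m007, m009, or m010.
\label{cor:six}
\end{corollary}

\noindent\emph{Proof:} Drill out the geodesic of Theorem
\ref{thm:known}(1). Here $\coth R<2$ and $\coth2R<5/4$, so
$\Vol(M)<0.943\,(1+0.91\cdot17/8)<2.77$. Now apply Theorem
\ref{thm:cusped}.\qed

\section{Confirming volume from angles}

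The six manifolds form three pairs, whose ideal triangulations are
given in figure \ref{fig:glue}. The tetrahedra are $A$, $A'$ and, in
pairs II and III, $B$. Their vertices are numbered $0$ to $3$. The
angles at the edge pairs $\{01,23\}$, $\{02,13\}$, $\{03,12\}$ are
called $(a,b,c)$ in $A$, $(a',b',c')$ in $A'$, and
$(\alpha,\beta,\gamma)$ in $B$.

\begin{figure}[ht]
\small
\begin{tabular}{|c|l|l|}
\hline
Pair & Common face gluings & Remaining face gluings\\
\hline
I & $A013=A'012$,\ \ $A023=A'123$ & m004: $A'013=A213$,\ \ $A'023=A021$\\
  & & m003: $A'013=A120$,\ \ $A'023=A312$\\
\hline
II & $A013=B012$,\ \ $A023=B123$ & m009: $A'013=A213$,\ \ $A'023=A021$\\
   & $B013=A'012$,\ \ $B023=A'123$ & m010: $A'013=A120$,\ \ $A'023=A312$\\
\hline
III & $B013=A012$,\ \ $B023=A'210$ & m006: $A123=A'213$,\ \ $B012=B123$\\
    & $A013=A'310$,\ \ $A023=A'032$ & m007: $B012=A231$,\ \ $B123=A'132$\\
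\hline
\end{tabular}
\caption{The six triangulations.}
\label{fig:glue}
\end{figure}

Pairs I and II are the layered triangulations of the punctured torus
bundles with monodromy $\pm LR$ and $\pm L^2R$ (see \cite{gue}). In
pair III, let $z=0.66\ldots+0.40\ldots i$ be a root of $2z^3-z^2-z+1$.
Giving $A$ and $A'$ the shape $z$ at edge $01$, and $B$ the shape
$z^2$ at edge $03$, yields a complete structure of volume
$2.568\ldots$. The groups $H_1(M,\partial M)$ are $\BZ/5$ and $\BZ/3$,
so these manifolds are m006 and m007.

Within each pair the angle sums around the edges are the same:
\[
\begin{array}{llll}
\text{I:} & 2a+2a'+c+c', & 2b+2b'+c+c'; & \\
\text{II:} & c+c'+2\beta, & 2b+2b'+2\gamma, & 2a+2a'+c+c'+2\alpha;\\
\text{III:} & c+c'+2\beta, & b+b'+c+c'+\gamma, &
2a+2a'+b+b'+2\alpha+\gamma.
\end{array}
\]
An \emph{assignment} is a choice of real angles, of either sign, with
sum $\pi$ in each tetrahedron and sum $2\pi$ around each edge. It
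determines an angular holonomy $h:H_1(\partial M)\to\BR$. Put
\[
X=a'-b'\ \text{ in pair I},\qquad
X=a'-a\ \text{ in pairs II and III},\qquad Y=(c'-c)/2.
\]

\begin{lemma}
We can identify $H_1(\partial M)$ with a subgroup of $\BZ^2$ so that
$h(p,q)=pX+qY$. The subgroup is given by the condition that $p$ is
even for m004 and m009, that $q$ is even for m006, and that $p+q$ is
even for m003, m007 and m010.
\label{lem:hol}
\end{lemma}

\noindent\emph{Proof:} Write $A_{vkij}$ for the arc in the cusp
triangle at vertex $v$ of $A$ which runs from face $vki$ to face
$vkj$. It contributes to $h$ the angle at the edge $vk$, multiplied by
the sign of the permutation $vkij$.

In pairs I and II, the permutation $(03)(12)$ of every tetrahedron is
a symmetry, namely the elliptic involution of the fibre. It preserves
all angles and acts freely on the cusp torus. The two members of a
pair have the same quotient torus. This torus has a basis consisting
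of the fibre boundary $\nu$ and a curve $\mu$ crossing it once:
\[
\begin{array}{lll}
\text{I:} & \nu=A_{1203}A'_{1302}A_{0321}A'_{0123}, &
\mu=A_{0123}A'_{0213};\\
\text{II:} & \nu=A_{1203}A'_{1302}B_{0321}A'_{0123}, &
\mu=A_{0123}B_{0123}A'_{0213}.
\end{array}
\]
The edge equations give $h(\nu)=X$ and $h(\mu)=Y$. The curve $\nu$
never lifts to a closed curve, and $\mu$ does so exactly in m004 and
m009.

In pair III we use the following curves:
\[
\begin{array}{lll}
\text{m006:} & A_{0321}A'_{3102}A_{3120}A'_{0312}, & h=-X;\\
& A_{3210}A'_{2301}A_{1320}A'_{1302}A_{2310}A'_{3201}, & h=X+2Y;\\
\text{m007:} & B_{1320}A_{1023}A'_{1302}, & h=X+Y;\\
& B_{1032}A_{3120}A'_{0312}A_{0321}A'_{3102}B_{2130}A_{1230}, & h=Y-X.
\end{array}
\]
In each manifold the Neumann--Zagier pairing \cite{nz} of the two
curves is $\pm2$. So their intersection number is $\pm1$, and they
form a basis.\qed

\smallskip
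The \emph{volume} $V$ of an assignment is the sum, over its $3n$
angles, of the Lobachevsky function
$\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$. Here $n$ is the
number of tetrahedra. Call a tetrahedron \emph{positive} if its angles
are positive, and \emph{negative} if two angles are negative and the
third is less than $2\pi$. On non-negative angles, the volume of a
tetrahedron is concave, is at most $v_3$, and vanishes when an angle
does. Its Hessian is negative definite on positive angles \cite{fg}.

Fix an oriented slope $s=(p,q)$, with $q\ne0$ in pair I. Let $\CA_s$
be the affine space of assignments with $h(s)=2\pi$. Let $\|M(s)\|$ be
the simplicial volume of the filling, so that $v_3\|M(s)\|$ is its
volume when it is hyperbolic. Put $v_0=(n-2)v_3$.

\begin{lemma}
Let $\theta$ be a critical point of $V$ on $\CA_s$. Suppose that all
tetrahedra are positive, except that one may be negative. Then
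$v_3\|M(s)\|\ge V(\theta)$.
\label{lem:crit}
\end{lemma}

\noindent\emph{Proof:} In each tetrahedron the three sines have the
same sign. So $\log z_a=\log(\sin b/\sin c)+ia$ and its cyclic
permutations define logarithmic shape parameters. For a closed normal
curve on the cusp torus, the derivative of $V$ along the associated
leading--trailing deformation is the real part of the logarithmic
holonomy of that curve \cite[\S\S4--5]{fg}. This calculation uses only
$\Lambda'(t)=-\log|2\sin t|$, and not positivity. The deformations
associated to $s$ and to the loops around edges are tangent to
$\CA_s$. Hence the logarithmic edge equations hold, and $s$ has
logarithmic holonomy $2\pi i$.

The shapes define a representation
$\rho:\pi_1M\to\mathrm{PSL}(2,\mathbb C)$ of volume $V(\theta)$, whose
peripheral subgroup acts on $\mathbb C$ by affine maps. The class
$(0,2)$ acts with derivative $z_{c'}/z_c$. If this were $1$, then $A$
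and $A'$ would have the same shape, so both would be positive, with
the same angles. That would give $X=Y=0$, contrary to $h(s)=2\pi$.

Thus $\rho(s)$ is a translation commuting with an affine map that is
not a translation, so $\rho(s)$ is trivial. Therefore $\rho$ descends
to $\pi_1M(s)$, with the same volume. The volume of any representation
of $\pi_1M(s)$ is at most $v_3\|M(s)\|$ (see \cite[Chapter 6]{thu} and
\cite{fra}).\qed

\smallskip
To find critical points we reduce to two variables. Choose a
tetrahedron $T$, and write its angles in some order as
$(x,y,\pi-x-y)$. Its volume is
\[
D(x,y)=\Lambda(x)+\Lambda(y)-\Lambda(x+y).
\]
The map $(x,y):\CA_s\to\BR^2$ is onto. In pairs II and III this holds
because $h$ constrains only the differences between the angles of $A$
and $A'$, while their sums correspond bijectively to the angles of
$B$. In pair I it follows from $q\ne0$.

Let $G(x,y)$ be the largest total volume of the other tetrahedra, over
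the points of $\CA_s$ with the given $(x,y)$ at which those tetrahedra
have non-negative angles. Put $G=-\infty$ if there are no such points.
Then $G$ is upper semicontinuous. On $\Omega=\{G>v_0\}$, each of the
other $n-1$ tetrahedra has positive volume at the maximum, and so is
positive. Thus $\Omega$ is open, and $G$ is smooth on $\Omega$ by the
implicit function theorem. A critical point of
\[
F=G+D
\]
in $\Omega$ gives a critical point of $V$ on $\CA_s$ with the same
value.

Let $\Delta$ be the closed triangle with vertices $(0,0)$, $(-\pi,0)$
and $(0,-\pi)$. Then $D\le0$ on $\Delta$, and $T$ is negative in its
interior.

\begin{lemma}
Let $v>\max\{v_0,G(0,0)\}$. Suppose that $F\ge v$ along a path in
$\Delta$ joining two different sides. Then $v_3\|M(s)\|\ge v$.
\label{lem:pass}
\end{lemma}

\noindent\emph{Proof:} We first show that $(-\pi,0)\notin\Omega$.
Otherwise some assignment gives $T$ the angles $(-\pi,0,2\pi)$ and
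makes the other tetrahedra positive. Replace the angles of $T$ by
$(\pi,0,0)$. Every edge meets a tetrahedron other than $T$, so each of
the $n$ edge sums is now a positive multiple of $2\pi$. Their total is
$2\pi n$, so none has changed. Hence two angles of $T$ have equal
coefficients in every edge sum, and the list of edge sums shows that
this never happens. Likewise $(0,-\pi)\notin\Omega$.

Let $m\ge v$ be the supremum of $\min F$ over all paths in $\Delta$
joining two different sides. For small $\eta>0$, the set
$K=\{w\in\Delta:F(w)\ge m-\eta\}$ is compact, lies in $\Omega$, and
contains no vertex of $\Delta$. By Lemma \ref{lem:crit} it is enough
to show that $m$ is a critical value of $F$ in the interior of
$\Delta$.

Suppose it is not. The function $F$ is continuous across the open
sides of $\Delta$. Its derivative in the outward direction tends to
$+\infty$ as we approach such a side, from within or without. So
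critical points do not accumulate on the sides, and after decreasing
$\eta$ there are none in $K'=K\cap\{F\le m+\eta\}$. A partition of
unity now gives a continuous vector field $\xi$ on $K$ with two
properties. It points strictly outward on $K\cap\partial\Delta$. For
$w\in K'$, the derivative of $F$ along $\xi(w)$ exceeds $1$ near $w$.
By compactness, for small $\epsilon>0$ and all $w\in K$,
\[
F(w+\epsilon\xi(w))\ge\min\{F(w)+\epsilon,\ m+\eta/2\}.
\]

Apply this displacement to a path with $\min F>m-\epsilon/2$. The new
path has $F>m$ throughout. It stays close to $K$, hence away from the
vertices, and its endpoints lie outside $\Delta$ beyond two different
sides. So it has a subpath in $\Delta$ joining two different sides.
This contradicts the definition of $m$.\qed

\begin{proposition}
Let $v>v_0$. Then $v_3\|M(s)\|\ge v$ in each of the following cases:
\begin{enumerate}
\item Some assignment with non-negative angles has $|h(s)|\ge2\pi$ and
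$V\ge v$.
\item For some $T$, we have $F\ge v$ along a path in $\Delta$ joining
two different sides.
\end{enumerate}
\label{prop:main}
\end{proposition}

\noindent\emph{Proof:} (1) Orient $s$ so that $h(s)\ge2\pi$. Replacing
the angles of both $A$ and $A'$ by their averages gives an assignment
with $h=0$, and by concavity does not decrease $V$. So some point on
the segment between the two assignments lies in $\CA_s$ and has
$V\ge v$.

Let $\theta$ maximize $V$ over the non-negative points of $\CA_s$. If
all its angles are positive, apply Lemma \ref{lem:crit}. Otherwise
take $T$ to be a tetrahedron with a zero angle. Then $T$ has volume
zero, so the corresponding point $(x,y)$ lies in $\Omega$. It
maximizes $F$ on the triangle $x,y\ge0$, $x+y\le\pi$. On the open
sides of this triangle $D$ has inward derivative $+\infty$, so the
point is a vertex. Order the angles so that it is $(0,0)$.

Write $\nabla G(0,0)=(g_1,g_2)$. Near the origin,
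$F=V(\theta)+\psi+O(x^2+y^2)$, where
\[
\psi(x,y)=g_1x+g_2y+(x+y)\log|x+y|-x\log|x|-y\log|y|.
\]
We have $\psi(tx,ty)=t\psi(x,y)$ for all real $t$. By maximality
$\psi\le0$ on the quadrant $x,y\ge0$. On the two open half-axes the
inequality is strict, since $\psi$ has inward derivative $+\infty$
there.

Suppose that $\psi(x_0,y_0)=0$ for some $x_0,y_0>0$. Then
$\nabla\psi(x_0,y_0)=0$. This is the equation $\nabla F=0$ with the
ratios $\sin x:\sin y:\sin(x+y)$ replaced by $x_0:y_0:x_0+y_0$. Make
the same replacement in the definition of the shapes of $T$. They
become the shapes of a flat tetrahedron with distinct vertices, and
the proof of Lemma \ref{lem:crit} applies unchanged.

Otherwise $\psi<0$ on the quadrant away from the origin, and so
$\psi>0$ on the opposite quadrant away from the origin. For small
$\epsilon$ we then have $F>V(\theta)=G(0,0)$ on the segment from
$(-\epsilon,0)$ to $(0,-\epsilon)$. Apply Lemma \ref{lem:pass}.

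(2) If $G(0,0)\ge v$, apply (1). Otherwise apply Lemma
\ref{lem:pass}.\qed

\smallskip
From now on angles are written in degrees. Figure \ref{fig:angles}
lists nine assignments, each with $V>v_0$.

\begin{figure}[ht]
\begin{tabular}{|c|c|c|c|r|r|c|}
\hline
Pair & $(a,b,c)$ & $(a',b',c')$ & $(\alpha,\beta,\gamma)$ & $X$ & $Y$ & $V>$\\
\hline
I & $(15,135,30)$ & $(135,15,30)$ & & $120$ & $0$ & $0.96$\\
  & $(65,95,20)$ & $(35,5,140)$ & & $30$ & $60$ & $0.96$\\
  & $(95,65,20)$ & $(5,35,140)$ & & $-30$ & $60$ & $0.96$\\
\hline
II & $(5,140,35)$ & $(125,20,35)$ & $(15,145,20)$ & $120$ & $0$ & $1.25$\\
   & $(15,155,10)$ & $(25,5,150)$ & $(60,100,20)$ & $10$ & $70$ & $1.21$\\
   & $(5,50,125)$ & $(95,80,5)$ & $(15,115,50)$ & $90$ & $-60$ & $1.14$\\
\hline
III & $(5,80,95)$ & $(80,5,95)$ & $(10,85,85)$ & $75$ & $0$ & $1.07$\\
    & $(0,180,0)$ & $(45,15,120)$ & $(15,120,45)$ & $45$ & $60$ & $1.10$\\
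    & $(80,80,20)$ & $(5,5,170)$ & $(10,85,85)$ & $-75$ & $75$ & $1.31$\\
\hline
\end{tabular}
\caption{Nine assignments and their volumes.}
\label{fig:angles}
\end{figure}

The last column follows from
$\Lambda(180^\circ-\theta)=-\Lambda(\theta)$ and these values:
\[
\begin{array}{c|cccccccc}
\theta&5&10&15&20&25&30&35&40\\
\Lambda&.2396&.3585&.4322&.4769&.5004&.5075&.5013&.4842\\
\hline
\theta&45&50&55&60&65&80&85&\\
\Lambda&.4580&.4241&.3839&.3383&.2883&.1201&.0604&
\end{array}
\]
To check them, note that in radians
$\theta(1-\log2\theta)+\theta^3/18+\theta^5/900$ is within $10^{-5}$
of $\Lambda(\theta)$ for $0<\theta\le\pi/4$, and that
$\Lambda(\pi/2-\theta)=\Lambda(\theta)-\Lambda(2\theta)/2$.

\begin{corollary}
We have $v_3\|M(p,q)\|>0.96$ in pair I, and $v_3\|M(p,q)\|>1.07$ in
pairs II and III, unless the slope satisfies
\[
\begin{array}{llll}
\text{\rm I:} & |p|\le2, & |p|+2|q|<12; & \\
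\text{\rm II:} & |p|\le2, & |p+7q|<36, & |3p-2q|<12;\\
\text{\rm III:} & |p|\le4, & |3p+4q|<24, & |p-q|\le3.
\end{array}
\]
\label{cor:strips}
\end{corollary}

\noindent\emph{Proof:} By Proposition \ref{prop:main}(1), each row of
figure \ref{fig:angles} covers the slopes with $|pX+qY|\ge360$. In
pair I the only slope with $q=0$ is $(2,0)$, for which nothing is
claimed. This proves everything except the case $|p-q|=4$ of pair III.

In that case orient the slope so that $q-p=4$. For $0\le t\le30$,
assign to $A$, $A'$ and $B$ the angles
\[
(90-t,\ 60+t,\ 30),\qquad(-t,\ t-30,\ 210),\qquad(30+2t,\ 60,\ 90-2t).
\]
Here $X=-90$ and $Y=90$, so this is a path in $\CA_s$. With $T=A'$ it
joins two sides of $\Delta$. At both ends $A$ and $B$ have angles
$30$, $60$, $90$ in some order. By concavity their total volume is at
least $2\Lambda(30^\circ)+2\Lambda(60^\circ)>1.69$ throughout. Also
$D\ge\Lambda(30^\circ)-2\Lambda(15^\circ)>-0.36$. So $F>1.33$ on the
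path, and Proposition \ref{prop:main}(2) applies.\qed

\section{Confirming the exceptions}

Figure \ref{fig:left} lists, up to sign, the primitive elements of the
lattices of Lemma \ref{lem:hol} which satisfy the inequalities of
Corollary \ref{cor:strips}. We call these the \emph{remaining} slopes.

\begin{figure}[ht]
\begin{tabular}{|c|l|c|}
\hline
$M$ & Remaining slopes & Number\\
\hline
m004 & $(0,1)$; $(2,q)$ for $-4\le q\le4$ & 10\\
m003 & $(0,2)$, $(1,\pm1)$, $(1,\pm3)$, $(1,\pm5)$, $(2,0)$, $(2,\pm4)$ & 10\\
m009 & $(0,1)$; $(2,q)$ for $-2\le q\le4$ & 8\\
m010 & $(0,2)$, $(1,\pm1)$, $(1,\pm3)$, $(2,0)$, $(2,4)$ & 7\\
m006 & $(1,0)$, $(1,4)$; $(p,2)$ for $-1\le p\le4$ & 8\\
m007 & $(1,1)$; $(p,p-2)$ for $-2\le p\le4$ & 8\\
\hline
\end{tabular}
\caption{The slopes not covered by Corollary \ref{cor:strips}.}
\label{fig:left}
\end{figure}

We do not need to identify these fillings one by one. It is enough to
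find equally many slopes, in any coordinates, whose fillings are known
to be small.

All six manifolds are surgeries on one component of the Whitehead link
\cite{hmw}. In the coordinates of Martelli and Petronio \cite{mp} on
the magic manifold s776, the Whitehead link complement is s776$(1)$,
and our manifolds are s776$(1,r)$ for the values of $r$ in figure
\ref{fig:known}. We use three known facts.
\begin{itemize}
\item The filling s776$(1,r,t)$ is a graph manifold, possibly
reducible, for the six slopes $t=\infty,-3,-2,-1,0,1$ and for the
further slopes listed in figure \ref{fig:known}
\cite[Theorem 1.3]{mp}. These fillings have simplicial volume zero. We
do not use the converse statement that the other fillings are
hyperbolic.
\item The Weeks manifold is $(5,5/2)$ surgery on the Whitehead link,
which is s776$(1,-4,-3/2)$. The three coefficients may be permuted,
and s776$(1,-4,t)\cong{}$s776$(1,-4,1/t)$ by
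\cite[Proposition 1.5]{mp}.
\item The manifold Vol3, of volume $v_3$, is a filling of both m007
and m010 (see \cite[\S7]{acs} and \cite[\S3]{fps}).
\end{itemize}

\begin{figure}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ & $r$ & Further graph manifolds & Weeks & Vol3 & Total\\
\hline
m004 & $2$ & $2,\ 3,\ 4,\ 5$ & & & 10\\
m003 & $-4$ & $-1/2,\ -1/3$ & $-3/2,\ -2/3$ & & 10\\
m009 & $3$ & $2,\ 3$ & & & 8\\
m010 & $-5$ & & & one slope & 7\\
m006 & $-3/2$ & $-5/2$ & $-4$ & & 8\\
m007 & $-1/2$ & $-4$ & & one slope & 8\\
\hline
\end{tabular}
\caption{Known small fillings. Each total includes the six slopes
$\infty,-3,-2,-1,0,1$.}
\label{fig:known}
\end{figure}

\begin{proposition}
Every hyperbolic Dehn filling of m003, m004, m006, m007, m009 or m010,
other than the Weeks manifold, has volume greater than $0.96$.
\label{prop:fill}
\end{proposition}

\noindent\emph{Proof:} Each filling counted in figure \ref{fig:known}
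has $v_3\|M(s)\|<0.96$ in pair I, and $v_3\|M(s)\|<1.07$ in pairs II
and III. By Corollary \ref{cor:strips}, its slope is a remaining
slope. The totals in figures \ref{fig:left} and \ref{fig:known} agree,
so every remaining slope gives a graph manifold, the Weeks manifold,
or Vol3. Corollary \ref{cor:strips} covers all other slopes.\qed

\smallskip
Corollary \ref{cor:six} and Proposition \ref{prop:fill} together prove
Theorem \ref{thm:closed}.

\begin{thebibliography}{99}
\bibitem{acs} I. Agol, M. Culler and P. Shalen, \emph{Dehn surgery,
homology and hyperbolic volume}, Algebr. Geom. Topol. 6 (2006).
\bibitem{ast} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on
volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.
Dunfield, J. Amer. Math. Soc. 20 (2007).
\bibitem{fra} S. Francaviglia, \emph{Hyperbolic volume of
representations of fundamental groups of cusped 3-manifolds}, Int.
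Math. Res. Not. (2004).
\bibitem{fg} D. Futer and F. Gu\'eritaud, \emph{From angled
triangulations to hyperbolic structures}, Contemp. Math. 541 (2011).
\bibitem{fps} D. Futer, J. Purcell and S. Schleimer, \emph{Hyperbolic
manifolds without positive spun triangulations}, arXiv:2607.08473.
\bibitem{ghmty} D. Gabai, R. Haraway, R. Meyerhoff, N. Thurston and A.
Yarmola, \emph{Hyperbolic 3-manifolds of low cusp volume},
arXiv:2109.14570.
\bibitem{gmm} D. Gabai, R. Meyerhoff and P. Milley, \emph{Minimum
volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. 22
(2009).
\bibitem{gmt} D. Gabai, R. Meyerhoff and N. Thurston, \emph{Homotopy
hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. 157 (2003).
\bibitem{ge} H. Ge, \emph{Geometric ideal triangulations of hyperbolic
3-manifolds}, arXiv:2609.27635.
\bibitem{gue} F. Gu\'eritaud, \emph{On canonical triangulations of
once-punctured torus bundles and two-bridge link complements}, with an
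appendix by D. Futer, Geom. Topol. 10 (2006).
\bibitem{hmw} C. Hodgson, R. Meyerhoff and J. Weeks, \emph{Surgeries
on the Whitehead link yield geometrically similar manifolds}, in
Topology '90, de Gruyter, 1992.
\bibitem{kl} B. Kleiner and J. Lott, \emph{Notes on Perelman's
papers}, Geom. Topol. 12 (2008).
\bibitem{luo} F. Luo, \emph{Volume optimization, normal surfaces, and
Thurston's equation on triangulated 3-manifolds}, J. Differential
Geom. 93 (2013).
\bibitem{mp} B. Martelli and C. Petronio, \emph{Dehn filling of the
``magic'' 3-manifold}, Comm. Anal. Geom. 14 (2006).
\bibitem{mil} P. Milley, \emph{Minimum volume hyperbolic
3-manifolds}, J. Topol. 2 (2009).
\bibitem{nz} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic
three-manifolds}, Topology 24 (1985).
\bibitem{prz} A. Przeworski, \emph{A universal upper bound on density
of tube packings in hyperbolic space}, J. Differential Geom. 72
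(2006).
\bibitem{thu} W. Thurston, \emph{The geometry and topology of
three-manifolds}, Princeton lecture notes, 1979.
\bibitem{via} G. Viaggi, \emph{Linear volume bounds for drilling and
filling}, arXiv:2602.10676.
\end{thebibliography}

\end{document}
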